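\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathds{1}}
\newcommand{\Ver}{\mathtt{Ver}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
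\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\tto}{\twoheadrightarrow}

\title{On tensor categories without geometrically reductive targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic we construct a symmetric tensor category which admits no tensor functor to a geometrically reductive tensor category, and none to a tensor category with a non-zero projective object. The reduction on which invariant theory in tensor categories rests therefore has no counterpart beyond moderate growth. Both statements follow from the existence of an object whose symmetric powers have pairwise disjoint socles after applying an arbitrary tensor functor.
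\end{abstract}

\maketitle

\section*{Introduction}

Symmetric tensor categories are studied through their tensor functors. By \cite{De1}, a tensor functor $\cC\to\cD$ presents $\cC$ as a category of representations of an affine group scheme in $\cD$. Such a presentation is useful to the extent that invariant theory can be done in $\cD$. For moderate growth in characteristic zero, one can always take for $\cD$ the category of supervector spaces \cite{De2}. Over an algebraically closed field $\bk$ of characteristic $p>0$, which is our main setting, this role is conjecturally played by the category $\Ver_{p^\infty}$ of \cite{BEO}.

Two properties of $\cD$ that make the presentation effective were isolated in \cite{Co1}: being `maximally nilpotent' (MN) and being `geometrically reductive' (GR). The category $\Ver_{p^\infty}$ is GR by \cite{Co2} and MN by \cite{CFNO}, and every finite tensor category admits a tensor functor to it, see \cite{CF,OA}. The property MN forces moderate growth, see \cite[Lemma~5.4]{CS}, but GR puts no such restriction. It holds in all semisimple tensor categories, including those of superexponential growth from \cite{De3,HS1}. It is also the appropriate replacement for semisimplicity in characteristic $p$, where already $\Ver_{p^2}$ has no tensor functor to a semisimple category.

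One can thus ask whether this half of the theory survives without a growth condition: does every tensor category admit a tensor functor to a GR category, or at least to one with enough projectives? We show that the answer is no, because of the following much stronger obstruction.

\medskip

{\bf Theorem A.} {\em There exists a tensor category $\cC$ over $\bk$ with an epimorphism $X\tto\unit$ such that the following holds for every tensor functor $F:\cC\to\cD$.
\begin{enumerate}
\item Each simple object of $\cD$ embeds into $\Sym^b(FX)$ for at most one $b\in\mN$.
\item For $b>0$, the object $\Sym^b(FX)$ has no non-zero subobject of moderate growth.
\item The category $\cD$ is not geometrically reductive, and has no non-zero projective objects.
\item The category $\cD$ is not the Deligne product of a strongly discrete category and a geometrically reductive one.
\end{enumerate}
Parts (1), (3) and (4) also hold over $\mC$.}

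\medskip

Theorem~A is proved in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The strongly discrete categories in (4) are those in which every object is a quotient of an \'etale algebra. They come from oligomorphic groups by \cite{HS2}. Note that no tensor functor can even produce a non-zero morphism $\unit\to FX$. This is in contrast with the familiar examples, where such morphisms arise by restricting to the stabiliser of a vector.

The category $\cC$ is generated by a family of `generic' tensors. We assign a weight to each generating object and ask that no tensor can have its legs divided into two groups of equal weight. Together with a finiteness condition, this defines the notion of a {\em signature}, see Definition~\ref{def:sig}. Our main tool is the following existence result, proved as Theorem~\ref{thm:exist}.

\medskip

{\bf Theorem B.} {\em Every signature is realised in a tensor category, over $\bk$ and over $\mC$, in such a way that each of its tensors defines a monomorphism from a lighter group of legs to the dual of the heavier group, whenever the latter is a tensor product of generating objects.}

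\medskip

The idea behind Theorem~A is then as follows. We choose tensors which make one fixed object $Y^\ast$ `approximately isomorphic' to $X^{\otimes N_j}\otimes O_j$, for infinitely many $N_j$ and suitable objects $O_j$. A small subobject of $\Sym^b(FX)$ would produce a subobject of $FY^\ast$ for each large $j$. The sizes of these subobjects take infinitely many values, which is impossible in an object of finite length.

The proof of Theorem~B obtains an abelian category as the heart of the $t$-structure of an exceptional collection \cite{Be}. This method was used to construct monoidal envelopes by Flake and Gruber \cite{FG}, for triangular categories in the sense of \cite{SS} and for Knop's categories in characteristic zero. In characteristic $p$ we work with derived invariants instead of diagrams, and interpolate with an ultraproduct as in Deligne's construction, see \cite{Ha}. Non-rigid monoidal categories attached to generic tensors in characteristic zero appear in \cite{Sn,HS3}. We do not claim that $\cC$ is incompressible, and we do not settle the conjecture in \cite[\S1.3]{CEO} that incompressible categories have moderate growth.

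The paper is organised as follows. Section~\ref{sec:prel} collects background. In Section~\ref{sec:res} we introduce signatures and compute the invariants of an associated complex. We prove Theorem~B in Section~\ref{sec:exist} and Theorem~A in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

Let $\bk$ be an algebraically closed field of characteristic $p>0$, or $\bk=\mC$, and let $\mF$ be its prime field. We set $\mN=\mZ_{\ge0}$.

\subsection{Tensor categories}

\subsubsection{} A {\bf tensor category} over a field is an essentially small linear abelian rigid symmetric monoidal category in which every object $M$ has finite length $\ell(M)$ and $\End(\unit)$ is the base field. A {\bf tensor functor} is an exact linear symmetric monoidal functor. It is automatically faithful and commutes with symmetric powers. An object $M$ is of {\bf moderate growth} if $\ell(M^{\otimes n})$ is bounded by an exponential function of $n$.

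A tensor category is {\bf geometrically reductive} (GR) if for each epimorphism $M\tto\unit$ the induced $\Sym^mM\tto\unit$ splits for some $m>0$, see \cite{Co1}. It then splits for all multiples of $m$.

\subsubsection{}\label{sec:norm} We order the Grothendieck ring of a tensor category by declaring the classes of objects to be non-negative, and set
\[\|M\|\;:=\;[M\otimes M^\ast].\]
This depends only on the class $[M]$. We have $\|M\otimes N\|=\|M\|\,\|N\|$ and $\|M^\ast\|=\|M\|$. Furthermore, $\|M\|\le\|N\|$ if $M$ is a subquotient of $N$, and $1\le\|M\|$ if $M\neq0$. If $\ell(X)\ge2$ and $Y\neq 0$, then $\|X\|>1$, so that
\begin{equation}\label{eq:cancel}
\|Y\|\,\|X\|^a\le\|Y\|\,\|X\|^b\quad\Longrightarrow\quad a\le b.
\end{equation}
Here we use that a tensor product of non-zero objects is non-zero.

\subsubsection{}\label{sec:scalars} We fix a non-principal ultrafilter on $\mN$ and let $\mK$ be the ultrapower of $\mF$. Then $\mK=\mF_p$ in characteristic $p$, and $\mK$ embeds into $\mC$ in characteristic zero. In both cases we regard $\mK$ as a subfield of $\bk$. By \cite[Th\'eor\`eme~5.4]{De4}, extension of scalars turns a tensor category $\cC$ over $\mK$ into a tensor category $\cC_{\bk}$ over $\bk$, with an exact faithful symmetric monoidal functor $\cC\to\cC_{\bk}$. It therefore suffices to make our constructions over $\mK$.

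\subsection{Polynomial functors}

\subsubsection{} Let $S$ be a countable set. An {\bf $S$-space} is a family $V=(V_s)_{s\in S}$ of finite dimensional $\mF$-vector spaces. We set $\GL(V)=\prod_s\GL(V_s)$, and $U\otimes V=\bigoplus_sU_s\otimes V_s$ for two $S$-spaces. A {\bf degree} is a finitely supported function $d:S\to\mN$. We write $|d|=\sum_sd_s$, and $\epsilon_s$ for the degree supported on $s$ with value $1$. By a {\bf polynomial functor} of degree $d$ we mean a strict polynomial functor on $S$-spaces, with finite dimensional values, which is homogeneous of degree $d_s$ in $V_s$. The same terminology applies to functors of several $S$-spaces.

\subsubsection{}\label{sec:facts} We use the following standard facts, see \cite[\S\S2--3]{FS} and \cite[Chapter~II.A]{Ja}.
\begin{enumerate}
\item Polynomial functors of a given degree form a highest weight category of finite global dimension, labelled by tuples of partitions with the dominance order. We write $\mW_\lambda\tto\mL_\lambda\hookrightarrow\mS_\lambda$ for the Weyl, simple and Schur functors. The space $\Ext^i(\mW_\lambda,\mS_\mu)$ is $\mF$ if $i=0$ and $\lambda=\mu$, and is zero otherwise.
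\item The duality $H^\sharp(V)=H(V^\ast)^\ast$ exchanges $\mW_\lambda$ and $\mS_\lambda$. The homogeneous components of $\Sym(-\otimes V)$ are injective, and $\Hom(H,\Sym(-\otimes V))=H^\sharp(V)$.
\item For projective $P$ of degree $d$, the functor $\Hom(P,-)$ on functors of degree $d$ is a direct summand of a finite sum of evaluation functors $H\mapsto H(U)$.
\item If $\dim V_s\ge d_s$ for all $s$, then evaluation at $V$ identifies the $\Ext$-groups between functors of degree $d$ with the $\Ext$-groups between the corresponding $\GL(V)$-modules.
\end{enumerate}

We view $\Sym(U\otimes V^\ast)$ as the algebra of polynomial functions of $\varphi\in\Hom(U,V)$, graded by the degree in $U$.

\begin{lemma}\label{lem:FFT}
Let $H$ be a polynomial functor of degree $e$, and assume $\dim V_s\ge d_s$ for all $s$. The $\GL(V)$-module $\Sym^d(U\otimes V^\ast)\otimes H(V)$ has no higher cohomology, and no invariants unless $d=e$. If $d=e$, the invariants are identified with $H(U)$, via $h\mapsto(\varphi\mapsto H(\varphi)h)$.
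\end{lemma}
\begin{proof}
If $d\neq e$, the centre of $\GL(V)$ acts by a non-trivial character. If $d=e$, note that $\Sym^d(U\otimes V^\ast)$ is dual to $P(V)$, where $P=\Gamma^d(U^\ast\otimes-)$ is the projective functor representing evaluation at $U$. The claim thus follows from \ref{sec:facts}(4).
\end{proof}

\subsection{Exceptional collections}

We recall the following result, see \cite{Be} and \cite[\S1.4]{BBD}.

\begin{lemma}\label{lem:tstr}
Let $\Lambda$ be a countable poset in which every element has only finitely many elements below it. Let $\cT$ be a $\mK$-linear triangulated category with objects $\Delta(\lambda),\nabla(\lambda)$, for $\lambda\in\Lambda$, such that:
\begin{enumerate}
\item $\Hom(\Delta(\lambda),\nabla(\mu)[i])$ is $\mK$ if $i=0$ and $\lambda=\mu$, and is zero otherwise;
\item the $\nabla(\lambda)$ generate $\cT$ as a triangulated category;
\item there is a morphism $\Delta(\lambda)\to\nabla(\lambda)$ with cone in the triangulated subcategory generated by the $\nabla(\mu)$ with $\mu<\lambda$.
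\end{enumerate}
Then $\cT$ has a bounded $t$-structure for which $\cT^{\le0}$ and $\cT^{\ge0}$ are the closures under extensions of $\{\Delta(\lambda)[i]\mid i\ge0\}$ and $\{\nabla(\lambda)[i]\mid i\le0\}$, respectively. Every object of the heart has finite length. Its simple objects $L(\lambda)$ are labelled by $\Lambda$, and $\Hom(\Delta(\lambda),L(\lambda))\neq0$.
\end{lemma}

Indeed, enumerate $\Lambda$ compatibly with the order, and let $\cT_m$ be generated by the first $m$ objects $\nabla(\lambda)$. The assumptions give a recollement of $\cT_m$ into $\cT_{m-1}$ and the bounded derived category of finite dimensional vector spaces, and one glues the standard $t$-structures. We will use that $M\in\cT^{\ge0}$ if and only if $\Hom(\Delta(\lambda),M[i])=0$ for all $\lambda$ and all $i<0$.

\section{Signatures and their complexes}\label{sec:res}

\subsection{Signatures}

Let $w$ be a function from $S$ to the positive elements of a totally ordered abelian group, extended additively to degrees. Let $\Theta=\bigoplus_{d\neq0}\Theta_d$, where $\Theta_d$ is a polynomial functor of degree $d$.

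A {\bf move} is a pair of degrees $(e,f)$ with $\Theta_{e+f}\neq0$ and $w(e)>w(f)$, or a pair $(2\epsilon_s,0)$. It can be applied to any degree $c$ with $c_s\ge e_s$ for all $s$, and yields $c-e+f$. We write $c'\prec c$ if $c'$ is obtained from $c$ by a non-empty sequence of moves. Since moves decrease $w$, this is a strict partial order.

\begin{definition}\label{def:sig}
The triple $(S,w,\Theta)$ is a {\bf signature} if
\begin{enumerate}
\item[(T)] $w(e)\neq w(f)$ whenever $\Theta_{e+f}\neq0$;
\item[(F)] for each degree $c$ there are only finitely many $c'\prec c$.
\end{enumerate}
\end{definition}

By (F), only finitely many moves can be applied to a given degree.

\begin{example}
Let $S$ be a singleton of weight $1$ and $\Theta=\Sym^3$. This signature describes an object with a cubic form. Apart from $(2,0)$, the moves are $(3,0)$ and $(2,1)$.
\end{example}

We fix a signature for the rest of this section and the next, and set $A(V)=\Sym(\Theta(V))$.

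\subsubsection{} For an inclusion of $S$-spaces $U\subset V$, choose a complement $Q$. We decompose $\Theta(U\oplus Q)=\bigoplus\Theta_{e,f}(U,Q)$ according to the degrees in $U$ and $Q$, and set
\[\Theta^+(U\subset V)\;=\;\bigoplus_{w(e)>w(f)}\Theta_{e,f}(U,Q)\;\subset\;\Theta(V).\]
A linear map between such pairs which sends $U$ into $U$ can only increase the degree in $U$. Hence $\Theta^+$ is independent of $Q$ and is functorial in the pair.

\subsection{The complex}

\subsubsection{} Let $U,U',V$ be $S$-spaces and let $\varphi:U\to V$ be a linear map. The bar construction gives a simplicial $S$-space
\[V_m\;=\;U^{\oplus(m+1)}\oplus V,\qquad m\in\mN,\]
in which the copies of $U$ are numbered $0,\ldots,m$. For $i<m$ the $i$-th face map adds copy $i+1$ to copy $i$. The $m$-th face map sends copy $m$ to $V$ via $\varphi$. The $i$-th degeneracy inserts a zero after copy $i$. There is an augmentation $V_m\to V$, given by $\varphi$ on each copy of $U$. We regard $U$ as a subspace of $V_m$ through copy $0$. This subspace is preserved by all faces and degeneracies, so that
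\[E_m\;:=\;\Theta^+(U\subset V_m)\,\oplus\,(U'\otimes U)\]
is a simplicial vector space, augmented over $\Theta(V)\oplus(U'\otimes V)$.

The augmentation defines a simplicial Koszul complex, with terms
\[A(V)\otimes\Sym(U'\otimes V)\otimes\wedge^lE_m.\]
We normalise in the simplicial direction, which amounts to retaining the summand $N_{l,m}\subset\wedge^lE_m$ that has non-zero degree in each of the copies $1,\ldots,m$. Denote the total complex by
\[\cK(U,U';V,\varphi).\]
This is a complex of free $A(V)$-modules, in homological degrees $l+m\ge0$, which is functorial in $(U,U',V,\varphi)$. Its terms do not depend on $\varphi$, and its differentials are polynomial in $\varphi$. Since $N_{0,m}=0$ for $m>0$, the part with $l=0$ is the subcomplex
\[\cK_0\;=\;A(V)\otimes\Sym(U'\otimes V).\]

\begin{lemma}\label{lem:Kos}
If $\varphi$ is an inclusion, then the augmentation is a quasi-isomorphism from $\cK$ to the Koszul complex of the subspace
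\[\Theta^+(U\subset V)\oplus(U'\otimes U)\;\subset\;\Theta(V)\oplus(U'\otimes V).\]
\end{lemma}
\begin{proof}
Write $V=U\oplus Q$ and $V_{-1}=V$. The maps
\[V_m\to V_{m+1},\qquad(u_0,\ldots,u_m,(u,q))\mapsto(u_0,\ldots,u_m,u,(0,q)),\]
for $m\ge-1$, form an extra degeneracy and restrict to the identity on the subspace $U$. Hence, for each $l$, the augmented complex associated with $\wedge^lE_\bullet$ is contractible.
\end{proof}

\subsubsection{} Now let $\varphi$ be the universal map over the ring $\Sym(U\otimes V^\ast)$. We obtain a complex $\cK^{\gen}(U,U';V)$ of $\GL(V)$-equivariant free $A(V)$-modules, with terms
\begin{equation}\label{eq:terms}
A(V)\otimes\Sym(U\otimes V^\ast)\otimes\Sym(U'\otimes V)\otimes N_{l,m}.
\end{equation}
It is a complex of (direct sums of) polynomial functors in $U$ and $U'$. We write $\cK_0^{\gen}$ for its subcomplex with $l=0$.

\begin{lemma}\label{lem:lower}
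The component of $\cK^{\gen}$ of degree $(a,b)$ in $(U,U')$ is a bounded complex. Each term is of the form $A(V)\otimes B(U,U',V^\ast,V)$, for a finite direct sum $B$ of polynomial functors in four variables, independent of $V$. For each homogeneous summand of $B$ that comes from $l>0$, the sum $c'$ of its degrees in $V^\ast$ and $V$ satisfies $c'\prec a+b$.
\end{lemma}
\begin{proof}
Consider a summand of $\Theta^+(U\subset V_m)$ of degree $e_0$ in copy $0$, total degree $g$ in the other copies, and degree $f$ in $V$. Then $w(e_0)>w(g+f)$, so $(e_0+g,f)$ is a move. Thus every homogeneous summand of $E_m$ has a degree in $(U,U',V)$ of the form $(e,0,f)$ for a move $(e,f)$, or of the form $(\epsilon_s,\epsilon_s,0)$. In particular its degree in $U$ is non-zero. Only terms with $l,m\le|a|$ therefore contribute, and by (F) only finitely many summands of each $E_m$.

In \eqref{eq:terms}, the two symmetric algebras convert the degrees in $U$ and $U'$ that are not used by $N_{l,m}$ into degrees in $V^\ast$ and $V$. Hence $c'$ is obtained from $a+b$ by applying $l$ moves, one for each factor in $\wedge^lE_m$.
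\end{proof}

\subsection{Invariants of tensor products}

Consider $S$-spaces $U_i,U_i'$, for $1\le i\le r$, and a subset $I\subset\{1,\ldots,r\}$. Set $U=\bigoplus_iU_i$. Let $\cK^i$ stand for $\cK$ if $i\in I$, and for $\cK_0$ otherwise. For $\varphi:U\to V$, we set
\[\cL(V,\varphi)\;=\;\bigotimes_i\cK^i(U_i,U_i';V,\varphi|_{U_i}),\]
with tensor product taken over $A(V)$. Let $\cL^{\gen}(V)$ be the corresponding complex for the universal $\varphi$, which is the tensor product over $A(V)$ of the complexes $\cK^{i,\gen}(U_i,U_i';V)$. Finally, set
\[Z_I\;=\;\Sym\Big(\Theta(U)\Big/\sum_{i\in I}\Theta^+(U_i\subset U)\Big)\otimes\bigotimes_{i\in I}\Sym(U_i'\otimes U/U_i)\otimes\bigotimes_{i\notin I}\Sym(U_i'\otimes U).\]

\begin{proposition}\label{prop:inv}
Fix a degree in each of the variables $U_i,U_i'$, and assume that all $\dim V_s$ are large compared with these degrees. The corresponding component of $\cL^{\gen}(V)$ consists of $\GL(V)$-modules without higher cohomology. Its complex of invariants is naturally isomorphic to the same component of $\cL(U,\id)$. Moreover, $\cL(U,\id)$ is a resolution of $Z_I$.
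\end{proposition}
\begin{proof}
The terms of $\cL^{\gen}(V)$ are of the form $\Sym(U\otimes V^\ast)\otimes H(V)$, where $H(V)$ is a term of $\cL(V,\varphi)$ and so is a direct sum of polynomial functors in $V$. By functoriality, $\varphi$ induces a chain map $\cL(U,\id)\to\cL(V,\varphi)$. For the universal $\varphi$ this gives a chain map $\cL(U,\id)\to\cL^{\gen}(V)^{\GL(V)}$. The first two claims now follow from Lemma~\ref{lem:FFT}.

All complexes involved are bounded on the right and consist of free $A(U)$-modules. By Lemma~\ref{lem:Kos}, $\cL(U,\id)$ is therefore quasi-isomorphic to the Koszul complex of the map
\[\bigoplus_{i\in I}\big(\Theta^+(U_i\subset U)\oplus(U_i'\otimes U_i)\big)\;\to\;\Theta(U)\oplus\bigoplus_{i=1}^r(U_i'\otimes U).\]
The component of $\Theta(U)$ of degree $(e_1,\ldots,e_r)$ in $(U_1,\ldots,U_r)$ belongs to $\Theta^+(U_i\subset U)$ if and only if $w(e_i)>\sum_{j\neq i}w(e_j)$. This happens for at most one $i$. Hence the map is injective, and its Koszul complex resolves the symmetric algebra $Z_I$ of the cokernel.
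\end{proof}

\section{The tensor category of a signature}\label{sec:exist}

\subsection{A triangulated category}

\subsubsection{} For $n\in\mN$, let $V$ be the $S$-space with $V_s=\mF^n$ for all $s$. Let $\cP_n$ be the category of $\GL(V)$-equivariant perfect complexes over $A(V)$. By this we mean the thick subcategory generated by the modules $A(V)\otimes M$, with $M$ finite dimensional, in the derived category of equivariant $A(V)$-modules. It is a rigid symmetric monoidal triangulated category, in which $\Hom(\unit,N[i])$ is the hypercohomology $\mathrm{H}^i(\GL(V),N)$.

Let $\cP$ be the ultraproduct of the $\cP_n$. A triangle in $\cP$ is distinguished if it is so for almost all $n$. Then $\cP$ is a $\mK$-linear rigid symmetric monoidal triangulated category, and the tensor product and duality are exact.

\subsubsection{} For a finite direct sum $B$ of polynomial functors in $(U,U')$, we set
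\[\sM(B)\;=\;\big(A(V)\otimes B(V^\ast,V)\big)_n\;\in\;\cP.\]
The functor $\sM$ is symmetric monoidal and sends short exact sequences to distinguished triangles. We have $\sM(B)^\ast\cong\sM(B^\vee)$, for $B^\vee(U,U')=B^\sharp(U',U)$. Let $\cT\subset\cP$ be the triangulated subcategory generated by all $\sM(B)$. It is closed under tensor products and duals.

\subsubsection{} The simple polynomial functors in $(U,U')$ are labelled by the set $\Lambda$ of pairs $\lambda=(\lambda^-,\lambda^+)$ of finitely supported $S$-tuples of partitions. Let $c(\lambda)$ be the sum of the degrees of $\lambda^-$ and $\lambda^+$, and set $\lambda^\ast=(\lambda^+,\lambda^-)$. Thus $\mS_{\lambda^\ast}^\vee=\mW_\lambda$ and $\mL_{\lambda^\ast}^\vee=\mL_\lambda$.

We declare $\mu<\lambda$ if $c(\mu)\prec c(\lambda)$, or if $\mu^\pm$ have the same degrees as $\lambda^\pm$ and $\mu$ is strictly dominated by $\lambda$. This partial order is preserved by $\lambda\mapsto\lambda^\ast$. By (F), each element has only finitely many elements below it.

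Choose a finite projective resolution $P^\lambda_\bullet$ of $\mW_\lambda$. We define objects of $\cP$ by
\[\nabla(\lambda)\;=\;\Big(\operatorname{Tot}\Hom\big(P^\lambda_\bullet,\cK^{\gen}(-,-;V)\big)\Big)_n\qquad\mbox{and}\qquad\Delta(\lambda)\;=\;\nabla(\lambda^\ast)^\ast,\]
where $\Hom$ is taken in the category of polynomial functors in $(U,U')$. By Lemma~\ref{lem:lower}, $\nabla(\lambda)$ is a bounded complex with terms of the form $\sM(B)$, so it belongs to $\cT$. We also observe that, by \ref{sec:facts}(2), a finite projective resolution $P_\bullet$ of $B^\sharp$ gives
\begin{equation}\label{eq:MB}
\sM(B)\;\cong\;\Big(\Hom\big(P_\bullet,\cK_0^{\gen}(-,-;V)\big)\Big)_n.
\end{equation}

\begin{lemma}\label{lem:tri}
Conditions (2) and (3) of Lemma~\ref{lem:tstr} are satisfied.
\end{lemma}
\begin{proof}
Let $\cT_{<\lambda}$ be the triangulated subcategory generated by the $\sM(\mL_\mu)$ with $\mu<\lambda$. By \eqref{eq:MB}, the inclusion $\cK_0^{\gen}\subset\cK^{\gen}$ induces a morphism $\sM(\mS_\lambda)\to\nabla(\lambda)$. Its cone is in $\cT_{<\lambda}$ by Lemma~\ref{lem:lower}. Dualising the same morphism for $\lambda^\ast$, we obtain morphisms
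\[\Delta(\lambda)\to\sM(\mW_\lambda)\to\sM(\mL_\lambda)\to\sM(\mS_\lambda)\to\nabla(\lambda),\]
all of which have cone in $\cT_{<\lambda}$. It follows by induction that $\cT_{<\lambda}$ is generated by the $\nabla(\mu)$ with $\mu<\lambda$, and both conditions follow.
\end{proof}

\begin{lemma}\label{lem:hom}
For $\lambda,\mu,\nu\in\Lambda$ and $B$ as above:
\begin{enumerate}
\item $\Hom(\Delta(\lambda),\nabla(\mu)[i])$ is $\mK$ if $i=0$ and $\lambda=\mu$, and is zero otherwise;
\item $\Hom(\Delta(\lambda),\nabla(\mu)\otimes\nabla(\nu)[i])=0$ for $i<0$;
\item $\Hom(\Delta(\lambda),\sM(B)[i])=0$ for $i<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider objects $N_1,\ldots,N_r$, where $N_j=\nabla(\lambda_j)$ for $j\in I$ and $N_j=\sM(B_j)$ otherwise. Set $H_j=\mW_{\lambda_j}$ or $H_j=B_j^\sharp$ accordingly. For each $n$, the tensor product of the $N_j$ is represented by $\operatorname{Tot}\Hom(P_\bullet,\cL^{\gen}(V))$, where $P_\bullet$ is a finite projective resolution of the external product $H_1\boxtimes\cdots\boxtimes H_r$. By \ref{sec:facts}(3), the functors $\Hom(P_m,-)$ commute with $\GL(V)$-cohomology. Applying Proposition~\ref{prop:inv} for large $n$, we find
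\begin{equation}\label{eq:Ext}
\Hom(\unit,N_1\otimes\cdots\otimes N_r[i])\;\cong\;\mK\otimes_{\mF}\Ext^i(H_1\boxtimes\cdots\boxtimes H_r,Z_I).
\end{equation}
The right-hand side vanishes for $i<0$. Since $\Hom(\Delta(\lambda),-)=\Hom(\unit,\nabla(\lambda^\ast)\otimes-)$, this proves (2) and (3).

For (1), take $r=2$ and $I=\{1,2\}$. Condition (T) says that $\Theta(U)$ is the sum of $\Theta^+(U_1\subset U)$ and $\Theta^+(U_2\subset U)$. Hence
\[Z_I\;=\;\Sym(U_1'\otimes U_2)\otimes\Sym(U_2'\otimes U_1).\]
By \ref{sec:facts}(2), the group $\Ext^i(\mW_{\lambda^\ast}\boxtimes\mW_\mu,Z_I)$ equals $\Ext^i(\mW_\mu,\mS_\lambda)$, and we conclude by \ref{sec:facts}(1).
\end{proof}

\subsection{The heart}

\begin{theorem}\label{thm:exist}
For every signature $(S,w,\Theta)$ there is a tensor category $\cC$ over $\bk$, with an exact faithful symmetric monoidal functor $H\mapsto H(\mathbf{X})$ from polynomial functors on $S$-spaces to $\cC$, and morphisms $\tau_d:\Theta_d(\mathbf{X})\to\unit$, with the following properties. Write $X_s$ for the image of the functor $V\mapsto V_s$.
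\begin{enumerate}
\item None of the objects $X_s$ is isomorphic to $\unit$.
\item Let $H\otimes H'$ be a direct summand of $\Theta_{e+f}$, where $H$ has degree $e$ and $H'(V)=V_{s_1}\otimes\cdots\otimes V_{s_l}$ has degree $f$. If $w(e)<w(f)$, then the morphism
\[\tau^\flat:\;H(\mathbf{X})\;\to\;(X_{s_1}\otimes\cdots\otimes X_{s_l})^\ast\]
adjoint to the restriction of $\tau_{e+f}$ is a monomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
By \ref{sec:scalars} we may work over $\mK$. Lemmas~\ref{lem:tri} and~\ref{lem:hom}(1) allow us to apply Lemma~\ref{lem:tstr} to $\cT$. Let $\cC$ be the heart of the resulting $t$-structure.

By Lemma~\ref{lem:hom}(2), $\cT^{\ge0}$ is closed under tensor products. Duality exchanges $\nabla(\lambda)$ with $\Delta(\lambda^\ast)$, and hence $\cT^{\ge0}$ with $\cT^{\le0}$. So $\cT^{\le0}$ is closed under tensor products too, and $\cC$ is closed under tensor products and duals. By Lemma~\ref{lem:hom}(3), both $\sM(B)$ and its dual are in $\cT^{\ge0}$, which means $\sM(B)\in\cC$. In particular $\unit\in\cC$. As $\Theta_0=0$, the invariants of $A(V)$ are the constants, so $\End(\unit)=\mK$. Thus $\cC$ is a tensor category.

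We let $H(\mathbf{X})$ be the object given by $A(V)\otimes H(V)$. This defines an exact symmetric monoidal functor, which is faithful since $H(V)\neq0$ for $H\neq0$ and large $n$. The morphism $\tau_d$ is given by multiplication with $\Theta_d(V)\subset A(V)$. Since $A(V)\otimes V_s$ has no invariants, we have $\Hom(\unit,X_s)=0$, which proves (1).

Now we prove (2). A non-zero kernel of $\tau^\flat$ would receive a non-zero morphism from some $\Delta(\lambda)$. As $\Hom(\Delta(\lambda),-)$ is left exact on $\cC$, it suffices to show that $\Hom(\Delta(\lambda),\tau^\flat)$ is injective for all $\lambda$. This map is obtained from the chain map
\begin{equation}\label{eq:flat}
\big(\cK^{\gen}(U_1,U_1';V)\otimes H(V)\big)^{\GL(V)}\;\to\;\big(\cK^{\gen}(U_1,U_1';V)\otimes H'(V)^\ast\big)^{\GL(V)}
\end{equation}
by applying $\Hom(P_\bullet^{\lambda^\ast},-)$, taking cohomology in degree zero, and extending scalars to $\mK$. As before, $n$ is large and the terms have no higher $\GL(V)$-cohomology.

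We compute both sides as in Proposition~\ref{prop:inv}. The source of \eqref{eq:flat} is $\cK(U_1,U_1';U_1,\id)\otimes H(U_1)$, which is a resolution of $H(U_1)$ because $\Theta^+(U_1\subset U_1)=\Theta(U_1)$. For the target, let $U_2$ have basis $u_1,\ldots,u_l$, with $u_i\in(U_2)_{s_i}$. Then $H'(V)^\ast$ is the part of $\Sym(U_2\otimes V^\ast)$ that is multilinear in the $u_i$. So the target is a resolution of the multilinear part of
\[\Sym\big(\Theta(U_1\oplus U_2)/\Theta^+(U_1\subset U_1\oplus U_2)\big)\otimes\Sym(U_1'\otimes U_2).\]
On homology, \eqref{eq:flat} sends $h\in H(U_1)$ to the class of $h\otimes u_1\otimes\cdots\otimes u_l\in\Theta_{e,f}(U_1,U_2)$. Since $w(e)<w(f)$, this map is injective. The map $\Hom(\Delta(\lambda),\tau^\flat)$ results from applying $\mK\otimes_{\mF}\Hom(\mW_{\lambda^\ast},-)$ to it, so it is injective too.
\end{proof}

\section{Main result}\label{sec:main}

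\subsection{A signature with infinitely many scales}

\subsubsection{} For $j\ge1$, set
\[t_j=(2j+2)!,\qquad N_j=(2j+3)!,\qquad\delta_j=2(N_j-t_j)+1.\]
We use that $t_j/N_j\to0$, that $t_{j+1}/\delta_j\to\infty$, and that each positive integer divides $N_j$ for all large $j$.

Let $S=\{x,y,o_1,o_2,\ldots\}$. We order the group $\mZ\Omega\oplus\mZ$ lexicographically, so that $\Omega$ exceeds every integer, and set
\[w(x)=2,\qquad w(y)=\Omega,\qquad w(o_j)=\Omega-\delta_j.\]
Finally, we define
\[\Theta(V)\;=\;V_x\;\oplus\;\bigoplus_{j\ge1}\;\bigoplus_{b\mid N_j}\;(\Sym^bV_x)^{\otimes N_j/b}\otimes V_{o_j}\otimes V_y\otimes V_x^{\otimes t_j}.\]

\begin{lemma}\label{lem:sig}
The triple $(S,w,\Theta)$ is a signature.
\end{lemma}
\begin{proof}
The degree $\epsilon_x$ clearly satisfies (T). The $j$-th group of summands has weight $2\Omega+4t_j-1$, which is not divisible by $2$. This proves (T).

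For a degree $c$, let $h(c)=|c|-c_x$. Consider a move $(e,f)$ coming from the $j$-th group. Then $e$ contains at least one of $y$ and $o_j$. If it contains both, the move lowers $h$. Otherwise the move preserves $h$ and replaces $y$ with $o_j$ or conversely. If it replaces $y$ with $o_j$, then $w(e)>w(f)$ forces $e_x\ge t_j$. The remaining moves only remove elements. Hence no move increases $h$, and only finitely many moves apply to a given degree. By induction on $h(c)$, it therefore suffices to show that there are finitely many $c'\prec c$ with $h(c')=h(c)=:h$.

Write $w(c)=h\Omega+\beta$. Choose $J$ such that $c$ involves no $o_j$ with $j>J$ and
\[2t_{J+1}\;>\;\beta+h\delta_J.\]
Assume that $c'$ equals $c$ or satisfies $c'\prec c$, that $h(c')=h$, and that $c'$ involves no $o_j$ with $j>J$. From $w(c')\le w(c)$ we obtain
\[2c'_x\;\le\;\beta+h\delta_J\;<\;2t_{J+1}.\]
So no move applied to $c'$ can create an $o_j$ with $j>J$. By induction on the number of moves, all the $c'$ under consideration involve only $x,y,o_1,\ldots,o_J$ and have $c'_x<t_{J+1}$. This proves (F).
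\end{proof}

\subsubsection{} Let $\cC$ be the tensor category provided by Theorem~\ref{thm:exist}, with generating objects $X=X_x$, $Y=X_y$ and $O_j=X_{o_j}$. These are non-zero. Theorem~\ref{thm:exist}(2) for the summand $V_x$ and $e=0$ shows that $\unit\to X^\ast$ is a monomorphism. So we have an epimorphism
\[\varepsilon:X\tto\unit,\]
and $\ell(X)\ge2$ by Theorem~\ref{thm:exist}(1). From the inequalities $\Omega+2t_j-1<\Omega+2t_j$ and $\Omega<\Omega+4t_j-1$ we obtain monomorphisms
\begin{align}
(\Sym^bX)^{\otimes N_j/b}\otimes O_j\;&\hookrightarrow\;Y^\ast\otimes(X^\ast)^{\otimes t_j}\qquad\mbox{for $b\mid N_j$},\label{eq:mono1}\\
Y\;&\hookrightarrow\;O_j^\ast\otimes(X^\ast)^{\otimes(N_j+t_j)},\label{eq:mono2}
\end{align}
where the second uses the summand with $b=1$. In particular, the tensor category generated by $X$ and $Y$ contains all $O_j$. All these properties are preserved by tensor functors, and they are all we will use.

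\subsection{Subobjects of symmetric powers}

\begin{proposition}\label{prop:key}
Let $F:\cC\to\cD$ be a tensor functor and let $b,r\ge1$. No non-zero subobject $M$ of $(\Sym^bFX)^{\otimes r}$ satisfies $\|M\|\le\|FX\|^{br-1}$.
\end{proposition}
\begin{proof}
Assume that $M$ is such a subobject. We omit $F$ from the notation, and write $\xi=\|X\|$, $\eta=\|Y\|$ and $\omega_j=\|O_j\|$. By \eqref{eq:mono1} for $b=1$ and by \eqref{eq:mono2}, we have
\begin{equation}\label{eq:ineq1}
\omega_j\,\xi^{N_j}\le\eta\,\xi^{t_j}\qquad\mbox{and}\qquad\eta\le\omega_j\,\xi^{N_j+t_j}.
\end{equation}

Take $j$ large enough for $\rho_j:=N_j/(br)$ to be an integer. Restricting \eqref{eq:mono1} gives a monomorphism
\[M^{\otimes\rho_j}\otimes O_j\;\hookrightarrow\;Y^\ast\otimes(X^\ast)^{\otimes t_j}.\]
Let $Q_j\subset Y^\ast$ be the image of the adjoint morphism $M^{\otimes\rho_j}\otimes O_j\otimes X^{\otimes t_j}\to Y^\ast$. The monomorphism factors through $Q_j\otimes(X^\ast)^{\otimes t_j}$. Since $1\le\|M\|^{\rho_j}\le\xi^{N_j-\rho_j}$, we find
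\begin{equation}\label{eq:ineq2}
\omega_j\le\|Q_j\|\,\xi^{t_j}\qquad\mbox{and}\qquad\|Q_j\|\le\omega_j\,\xi^{N_j-\rho_j+t_j}.
\end{equation}

As $Y^\ast$ has finite length in $\cD$, its subobjects have only finitely many classes in the Grothendieck ring. Hence there is an $i$ such that $\|Q_j\|=\|Q_i\|$ for infinitely many $j$. For these $j$, the inequalities \eqref{eq:ineq1} and \eqref{eq:ineq2} give
\begin{align*}
\eta\,\xi^{N_j}\;&\le\;\omega_i\,\xi^{N_j+N_i+t_i}\;\le\;\|Q_i\|\,\xi^{N_j+N_i+2t_i}\;=\;\|Q_j\|\,\xi^{N_j+N_i+2t_i}\\
&\le\;\omega_j\,\xi^{N_j}\,\xi^{N_j-\rho_j+t_j+N_i+2t_i}\;\le\;\eta\,\xi^{N_j-\rho_j+2t_j+N_i+2t_i}.
\end{align*}
By \eqref{eq:cancel}, this implies
\[\frac{N_j}{br}\;\le\;2t_j+N_i+2t_i\]
for infinitely many $j$, which contradicts $t_j/N_j\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F:\cC\to\cD$ be a tensor functor.
\begin{enumerate}
\item Each simple object of $\cD$ embeds into $\Sym^bFX$ for at most one $b\in\mN$. Consequently, $\Hom(\unit,\Sym^bFX)=0$ for $b>0$, and for every $M\in\cD$ we have $\Hom(M,\Sym^bFX)=0$ for almost all $b$.
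\item If $\bk$ has characteristic $p>0$ and $b>0$, then $\Sym^bFX$ has no non-zero subobject of moderate growth.
\end{enumerate}
\end{theorem}
\begin{proof}
If $L$ embeds into $\Sym^aFX$ and $\Sym^bFX$ with $a<b$, then $\|L\|\le\|FX\|^a\le\|FX\|^{b-1}$. This contradicts Proposition~\ref{prop:key} for $r=1$. The consequences in (1) follow since $\Sym^0FX=\unit$ and $M$ has finitely many composition factors.

For (2), we use the following result of \cite{CFNO}. If $M$ is a non-zero object of moderate growth in characteristic $p$, then for some $r\ge1$ the alternating power $\mathrm{A}^rM\subset M^{\otimes r}$, the image of the skew-symmetriser, is invertible. For $M\subset\Sym^bFX$ we would obtain a subobject of $(\Sym^bFX)^{\otimes r}$ with $\|\mathrm{A}^rM\|=1$, again contradicting Proposition~\ref{prop:key}.
\end{proof}

\subsection{Conclusion}

Recall from \cite{HS2} that a tensor category is {\bf strongly discrete} if every object is a quotient of an \'etale commutative algebra.

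\begin{corollary}\label{cor:main}
The tensor category $\cC$ admits no tensor functor to
\begin{enumerate}
\item a geometrically reductive tensor category;
\item a tensor category with a non-zero projective object;
\item a Deligne product $\cE\boxtimes\cE'$ with $\cE$ strongly discrete and $\cE'$ geometrically reductive.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $F:\cC\to\cD$ be a tensor functor. By Theorem~\ref{thm:main}(1), none of the epimorphisms $\Sym^bFX\tto\unit$ with $b>0$ splits, which proves (1).

If $P\neq0$ is projective in $\cD$, then so is $P\otimes P^\ast$. The evaluation $P\otimes P^\ast\tto\unit$ then lifts to $\Sym^bFX$ for every $b$, contradicting Theorem~\ref{thm:main}(1). This proves (2).

For (3), note that $FX$ is a quotient of some $R\boxtimes P$, with $R\in\cE$ an \'etale algebra and $P\in\cE'$. We may replace $R$ with an indecomposable factor for which the composite $R\boxtimes P\to FX\to\unit$ is non-zero. The trace form identifies $R$ with $R^\ast$. This makes $R$ a cocommutative coalgebra whose counit $\kappa$ spans $\Hom(R,\unit)$, see \cite[\S5]{HS2}. The composite is therefore of the form $\kappa\boxtimes g$, with $g:P\tto\unit$.

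Since $\cE'$ is GR, the morphism $\Sym^mP\to\unit$ has a section for infinitely many $m$. The iterated comultiplication of $R$ takes values in the $S_m$-invariants $\Gamma^mR\subset R^{\otimes m}$. For these $m$ we thus obtain a morphism
\[R\boxtimes\unit\;\to\;\Gamma^mR\boxtimes\Sym^mP\;\to\;\Sym^m(R\boxtimes P)\;\to\;\Sym^mFX.\]
Its composite with $\Sym^mFX\to\unit$ is $\kappa\neq0$. This contradicts Theorem~\ref{thm:main}(1) for $M=R\boxtimes\unit$.
\end{proof}

\begin{remark}
In a maximally nilpotent category, a non-split epimorphism onto $\unit$ cannot be split by extending scalars to any non-zero commutative algebra, see \cite{Co1}. The obstruction for $\varepsilon$ is of a different nature. By construction, $\unit\to\Sym^mX^\ast$ is non-zero for all $m$. So the commutative ind-algebra $\varinjlim_m\Sym^mX^\ast$, which represents the sections of $\varepsilon$, is non-zero and splits $\varepsilon$. Nevertheless, no tensor functor splits $\varepsilon$ or any of its positive symmetric powers.
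\end{remark}

\end{document}
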